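\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\co}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Coal}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathfrak B}
\newcommand{\Y}{\mathbf Y}
\newcommand{\ATL}{\ensuremath{\mathrm{ATL}}}
\newcommand{\ATLs}{\ensuremath{\mathrm{ATL}^*}}
\newcommand{\ATLY}{\ensuremath{\mathrm{ATL}_{\Y}}}
\newcommand{\ATLsY}{\ensuremath{\mathrm{ATL}^*_{\Y}}}
\newcommand{\ATLsX}{\ensuremath{\mathrm{ATL}^*_{X}}}
\newcommand{\dom}{\mathit{dom}\,}
\newcommand{\ran}{\mathit{ran}\,}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\out}{\mathit{out}}
\newcommand{\last}{\mathit{last}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\PStr}{\mathit{PStr}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\at}[1]{\mathsf{#1}}
\newcommand{\spoiler}{\textsc{Spoiler}}
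\newcommand{\duplic}{\textsc{Duplicator}}

\title{Hennessy-Milner Theorems for ATL$^*$ with\\
Imperfect Information and Perfect Recall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that \ATLs{} with imperfect information and perfect recall has a
Hennessy-Milner theorem under each of the objective, subjective and common
knowledge semantics, for any set of coalitions, and without the ``yesterday''
modality. A variant of our bisimulation characterises \ATL{} and \ATLs{} with
that modality. These results replace a theorem of Belardinelli, Dima, Malvone
and Tiplea, which concerns the common knowledge semantics with yesterday only,
and which we show to be false as stated. For plain \ATL{} and coalitions of at
least two agents, we prove that no computable, finitely branching bisimulation
game characterises logical equivalence. We also determine, for each of these
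logics, each semantics and each coalition size, whether equivalence of finite
structures is decidable. For \ATLs{} it is $\Pi^0_1$-complete already with one
agent.
\end{abstract}

\section{Introduction}\label{sec:intro}

Alternating-time Temporal Logic (\ATL) and its extension \ATLs{} \cite{AHK02}
describe what coalitions of agents can enforce in a game. Under imperfect
information, a strategy may be required to succeed from the actual history,
from all histories that some member of the coalition considers possible, or
from all histories compatible with the coalition's common knowledge. This gives
the \emph{objective}, \emph{subjective} and \emph{common knowledge} semantics
\cite{JH04,BJ14}. In this contribution we ask when two structures satisfy the
same formulas under these semantics, for agents with perfect recall. An answer
in terms of a bisimulation is called a Hennessy-Milner theorem \cite{HM80}.

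With perfect information the answer is alternating bisimilarity \cite{AHKV98},
for both \ATL{} and \ATLs. With imperfect information the picture is less
complete. Non-local equivalences, which compare whole strategies, appear in
\cite{DJ10,Mel13}. The bisimulation of \cite{BCDJK21}, for memoryless
strategies, preserves \ATLs{} but lacks the Hennessy-Milner property. Gardy and
Deng \cite{GD19} give a simulation that is sound in general and complete on a
subclass of structures. The work closest to ours is by Belardinelli, Dima,
Malvone and Tiplea \cite{BDMT20}. They define a bisimulation on histories and
state a Hennessy-Milner theorem for it, for one coalition, under the common
knowledge semantics, and for \ATL{} extended with the yesterday modality $\Y$.
They observe that their relation does not characterise the other two semantics,
and they leave open the case of \ATLs{} without $\Y$.

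Our main result, Theorem~\ref{thm:HM}, is a Hennessy-Milner theorem for \ATLs{}
without $\Y$, under all three semantics and for any set of coalitions. Its
second half covers \ATL{} and \ATLs{} with $\Y$ in the same generality.

A new notion of bisimulation is needed for this. We show that the relation of
\cite{BDMT20} is neither sound nor complete for logical equivalence, even under
the common knowledge semantics (Proposition~\ref{prop:bdmt}). Nor can it be
repaired by looking a bounded number of steps further: no monotone condition on
bounded neighbourhoods of two histories preserves \ATL{}
(Theorem~\ref{thm:local}). The obstacle is that a coalition which has fixed its
strategy can exploit correlations that are invisible in any such neighbourhood.

Our bisimulation still proceeds one step at a time, but it carries two pieces
of finite bookkeeping. A \emph{link} records which outcomes on one side account
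for which outcomes on the other. A \emph{bundle} is a set of links, and lets
\duplic{} postpone the choice between several replies. Tracking sets of
histories is in the spirit of \cite{BK10}, and postponing choices is in the
spirit of multi-pebble simulations \cite{Ete02}. The resulting game has two
players and perfect information, whereas the game of \cite{BDMT20} has four
players and imperfect information.

One would like the same theorem for plain \ATL, with neither $\Y$ nor nested
temporal operators. We show that this is impossible in a precise sense. For
coalitions of at least two agents, \ATL-equivalence of finite structures is
neither recursively enumerable nor co-recursively enumerable, so no computable,
finitely branching safety game captures it (Corollary~\ref{cor:ATL}). This is
one case of a full classification of the decidable equivalence problems
(Theorem~\ref{thm:dec}). In \cite{BDMT20} undecidability of bisimilarity is
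derived from that of model checking for two cooperating agents \cite{DT11}. We
find that \ATLs-equivalence is undecidable for a single agent, although the
corresponding model-checking problem is decidable. Under the subjective and
common knowledge semantics, adding $\Y$ makes it decidable again.

\smallskip
{\bf Scheme of the paper.} Sec.~\ref{sec:prelim} fixes the logics and presents
our main example. Sec.~\ref{sec:bisim} defines bisimulations and proves that
they preserve truth, and Sec.~\ref{sec:games} gives the associated games.
Sec.~\ref{sec:HM} contains the Hennessy-Milner theorem and the counterexamples
to simpler notions. Sec.~\ref{sec:undec} settles decidability.

\section{ATL with Imperfect Information}\label{sec:prelim}

We use the setting of \cite{BDMT20}, with a non-empty set $AP$ of atoms and a
finite set $Ag$ of agents. Throughout, $\Coal$ is a non-empty set of
coalitions, and only these may occur in formulas. The choice $\Coal=\{A\}$
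gives the \emph{$A$-formulas} of \cite{BDMT20}.

\begin{definition}[Syntax]
The history formulas $\phi$ and path formulas $\psi$ of \ATLsY{} are given, for
$p\in AP$ and $A\in\Coal$, by
\[
\phi::=p\mid\neg\phi\mid\phi\to\phi\mid\co A\psi,\qquad
\psi::=\phi\mid\neg\psi\mid\psi\to\psi\mid X\psi\mid\Y\psi\mid\psi U\psi .
\]
In the fragment \ATLY, every $\co A$ is followed by $X\theta$, $\theta U\theta'$
or $\theta R\theta'$. Here $R$ is the dual of $U$, and $\theta,\theta'$ are
built from history formulas by Boolean connectives and $\Y$. The logics \ATLs{}
and \ATL{} are the $\Y$-free parts of \ATLsY{} and \ATLY. In \ATLsX{} the only
temporal operator is $X$.
\end{definition}

As usual, $F\theta$ stands for $\top U\theta$ and $G\theta$ for $\bot R\theta$.

\begin{definition}[iCGS]
A \emph{concurrent game structure with imperfect information} is a tuple
$\G=\langle Ag,S,Act,\{\sim_i\}_{i\in Ag},d,\to,\pi\rangle$, where
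\begin{itemize}
\item $S$ is a set of states, labelled by $\pi:S\to2^{AP}$, and $Act$ is a
finite set of actions;
\item each $\sim_i$ is an equivalence on $S$, with classes $[s]_i$;
\item $d(i,s)\subseteq Act$ is non-empty and depends only on $i$ and $[s]_i$;
\item ${\to}\subseteq S\times Act^{Ag}\times S$, and $s$ has an
$\vec a$-successor iff $a_i\in d(i,s)$ for all $i$.
\end{itemize}
It is \emph{locally finite} if every state has finitely many successors and the
equivalence generated by $\bigcup_i\sim_i$ has finite classes.
\end{definition}

All iCGS in this paper are locally finite. This includes the finite ones, and
plays the role of image-finiteness in \cite{HM80}. Two iCGS are compared inside
their disjoint union, so we mostly speak of a single one.

\paragraph{Runs.}
A \emph{history} is a sequence $h=s_0\vec a_0s_1\cdots s_n$ of consecutive
transitions, starting at any state. Its length is $|h|=n$, so states are the
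histories of length $0$. We put $\last(h)=s_n$ and $\pi(h)=\pi(s_n)$, and write
$H$ for the set of histories. A \emph{path} is an infinite such sequence. The
prefix of length $j$ of a history or path $\lambda$ is $\lambda_{\le j}$, and
its \emph{trace} is the sequence of labels of its states.

\paragraph{Epistemic neighbourhoods.}
The \emph{view} of agent $i$ in $h$ is $[s_0]_i(\vec a_0)_i[s_1]_i\cdots[s_n]_i$,
and $h\sim_ik$ means that $i$ has the same view in both. We write $C_A(h)$ for
the class of $h$ under the equivalence generated by the $\sim_i$, $i\in A$. The
\emph{start set} $I_A(h)$ depends on the semantics
$x\in\{obj,subj,ck\}$. It is, respectively,
\[
\{h\},\qquad \{h\}\cup\{k\mid k\sim_ih\text{ for some }i\in A\},\qquad C_A(h).
\]
It is a finite set of histories of length $|h|$. The semantics $x$ is arbitrary
but fixed, and we omit it from the notation.

\paragraph{Uniform strategies.}
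A \emph{partial strategy} $\alpha\in\PStr_A(Q)$, for $Q\subseteq H$, assigns to
each $i\in A$ and $h\in Q$ an action $\alpha_i(h)\in d(i,\last(h))$ that depends
only on the view of $i$ in $h$. A \emph{strategy} is an element of
$\PStr_A(H)$. For $h\in Q$, the set $\suc(h,\alpha)$ consists of the histories
$h\vec as$ with $a_i=\alpha_i(h)$ for all $i\in A$. It is finite and non-empty.
We can \emph{override} a strategy by $\alpha$, by letting each agent follow
$\alpha$ on those of her views that occur in $Q$. The result is a strategy. As
views determine lengths, it is unchanged at all lengths that do not occur in
$Q$.

For a strategy $\sigma$ of $A$ we define the finite sets
\[
O_0(h,\sigma)=I_A(h),\qquad
O_{n+1}(h,\sigma)=\textstyle\bigcup_{k\in O_n(h,\sigma)}\suc(k,\sigma).
\]
The set $\out(h,\sigma)$ of \emph{outcomes} consists of the paths $\lambda$ with
$\lambda_{\le|h|+n}\in O_n(h,\sigma)$ for all $n$.

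\begin{definition}[Semantics]
Boolean connectives are read as usual, and
\begin{align*}
h&\models p&&\text{iff }p\in\pi(h);\\
h&\models\co A\psi&&\text{iff for some $\sigma$ and all
 $\lambda\in\out(h,\sigma)$, }(\lambda,|h|)\models\psi;\\
(\lambda,m)&\models\phi&&\text{iff }\lambda_{\le m}\models\phi;\\
(\lambda,m)&\models X\psi&&\text{iff }(\lambda,m+1)\models\psi;\\
(\lambda,m)&\models\Y\psi&&\text{iff $m\ge1$ and }(\lambda,m-1)\models\psi;\\
(\lambda,m)&\models\psi U\psi'&&\text{iff for some $j\ge m$, }
 (\lambda,j)\models\psi'\text{ and }(\lambda,l)\models\psi\text{ for }m\le l<j.
\end{align*}
Two histories are \emph{equivalent} for a logic if they satisfy the same history
formulas of that logic.
\end{definition}

\begin{example}\label{ex:main}
For $m\ge2$ we define two finite iCGS $\G_m$ and $\G'_m$ over the agents $1,2$.
Their states are tuples of bits, arranged in levels:
\[
\begin{array}{ll@{\qquad}ll}
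\text{level }0: & \text{the root,} &
\text{each level }2,\dots,m: & (t,e,u,c_1,c_2,z),\\
\text{level }1: & (t,e,u), &
\text{level }m+1: & (t,e,u,c_1,c_2,z,g).
\end{array}
\]
From the root, $t,e,u$ are chosen nondeterministically. At level $1$, agent $i$
chooses $c_i$ and $z$ is chosen nondeterministically. At level $m$, agent $1$
chooses $g$. Otherwise the agents have a single action. Each step keeps the bits
already chosen and moves to the next level, except that states of level $m+1$
loop. The atom $\at{win}$ holds at the states of level $m+1$ where
\[
(t=0\text{ and }c_1\oplus c_2=e)\quad\text{or}\quad(t=1\text{ and }g=c_2).
\]
Both agents observe the level. Agent $2$ observes $u$ at level $1$, and the whole
state afterwards. Agent $1$ observes $t$. If $t=0$, she also observes $u\oplus e$
at level $1$, and the whole state afterwards. If $t=1$, she observes nothing
more below level $m$. From level $m$ on she then observes $u$ in $\G_m$, and $z$
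in $\G'_m$. This is the only difference between the two structures.

The start set of each root is a singleton, so the three semantics agree there on
$\varphi=\co{\{1,2\}}F\,\at{win}$. In $\G_m$ the formula is true: play $c_2=u$,
play $c_1=u\oplus e$ if $t=0$, and play $g=u$ if $t=1$. In $\G'_m$ it is false.
Indeed, $c_2$ is a function of $u$. For $t=0$, agent $1$ plays the same $c_1$
when $(e,u)=(0,0)$ and when $(e,u)=(1,1)$, so winning requires
$c_2(0)\ne c_2(1)$. For $t=1$ and $z=0$, she plays the same $g$ for both values
of $u$, and one of them loses.
\end{example}

\section{Alternating Bisimulations}\label{sec:bisim}

In this section we define our bisimulations and show that they preserve truth.
The definitions mention only single transitions and partial strategies on finite
sets.

\begin{definition}[Links and bundles]
A \emph{link} is a finite non-empty relation $L\subseteq H\times H$, with
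projections $\dom L$ and $\ran L$. It is \emph{$A$-initial for $(h,h')$} if
$\dom L\subseteq I_A(h)$ and $\ran L=I_A(h')$.

Let $\alpha$ be a partial strategy of $A$ whose domain includes $\dom L$. A link
$M$ is an \emph{$\alpha$-successor} of $L$ if, for some
$\alpha'\in\PStr_A(\ran L)$,
\[
\ran M=\bigcup_{k'\in\ran L}\suc(k',\alpha')
\quad\text{and}\quad
M\subseteq\bigcup_{(k,k')\in L}\suc(k,\alpha)\times\suc(k',\alpha').
\]
A \emph{bundle} is a finite non-empty set $\LL$ of links, and $\dom\LL$ is the
union of their domains. A bundle $\MM$ is an \emph{$\alpha$-successor} of $\LL$
if each link in $\MM$ is an $\alpha$-successor of some link in $\LL$.
\end{definition}

\begin{definition}[Bisimulation]\label{def:bisim}
A symmetric relation $Z\subseteq H\times H$ is a \emph{bisimulation} if for each
$A\in\Coal$ there is a set $\BB_A$ of bundles, all of whose links are subsets of
$Z$, such that:
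\begin{enumerate}
\item if $hZh'$, then $\pi(h)=\pi(h')$;
\item if $hZh'$, then $\{L\}\in\BB_A$ for some $L$ that is $A$-initial for
$(h,h')$;
\item for every $\LL\in\BB_A$ and $\alpha\in\PStr_A(\dom\LL)$, some
$\alpha$-successor of $\LL$ is in $\BB_A$.
\end{enumerate}
It is a \emph{$\Y$-bisimulation} if moreover, in item 2, $|h|=|h'|$ and $L$ can
be chosen so that $k_{\le j}Zk'_{\le j}$ for all $(k,k')\in L$ and $j\le|h|$.
Two histories are \emph{($\Y$-)bisimilar} if some ($\Y$-)bisimulation relates
them.
\end{definition}

Given $Z$ and a pair $(h,h')$, we say that a history $k$ of length $|h|+n$
\emph{matches} a history $k'$ of length $|h'|+n$ if
$k_{\le|h|+j}\,Z\,k'_{\le|h'|+j}$ for $0\le j\le n$. It \emph{$\Y$-matches} $k'$
if $|h|=|h'|$ and $k_{\le j}Zk'_{\le j}$ for all $j\le|k|$. For paths, we require
this for all $n$. The next lemma connects the step-by-step definition with a
non-local transfer property of the kind used in \cite{DJ10,Mel13}.

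\begin{lemma}\label{lem:transfer}
Let $Z$ be symmetric and relate only histories with equal labels. The following
are equivalent.
\begin{itemize}
\item[(a)] $Z$ is a bisimulation.
\item[(b)] For all $hZh'$, $A\in\Coal$ and strategies $\sigma$ of $A$, there is
$\sigma'$ such that every path in $\out(h',\sigma')$ is matched by a path in
$\out(h,\sigma)$.
\item[(c)] For all $hZh'$, $A\in\Coal$, strategies $\sigma$ of $A$ and $n\ge0$,
there is $\sigma'$ such that every history in $O_n(h',\sigma')$ is matched by a
history in $O_n(h,\sigma)$.
\end{itemize}
The same holds for $\Y$-bisimulations and $\Y$-matching.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Take $\LL_0=\{L_0\}$ from item 2. By item 3, applied to the
restrictions of $\sigma$, there are $\LL_1,\LL_2,\ldots\in\BB_A$, each a
$\sigma$-successor of the previous one. Bundles are finite and non-empty, so
K\"onig's lemma gives links $L_n\in\LL_n$ such that $L_{n+1}$ is a
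$\sigma$-successor of $L_n$, witnessed by some $\alpha'_n\in\PStr_A(\ran L_n)$.
The histories in $\ran L_n$ have length $|h'|+n$. Hence the $\alpha'_n$ extend to
a single strategy $\sigma'$, and by induction $\ran L_n=O_n(h',\sigma')$.

Let $\lambda'\in\out(h',\sigma')$ and
$K_n=\{k\mid(k,\lambda'_{\le|h'|+n})\in L_n\}$. These sets are finite and
non-empty, and $K_0\subseteq I_A(h)$. By the definition of successor links, every
element of $K_{n+1}$ lies in $\suc(k,\sigma)$ for some $k\in K_n$. K\"onig's
lemma now gives a path $\lambda\in\out(h,\sigma)$ through the $K_n$. It matches
$\lambda'$ because $L_n\subseteq Z$. In the $\Y$-case, the choice of $L_0$ takes
care of the positions before $|h|$.

(b)$\Rightarrow$(c) holds because every history in $O_n(h',\sigma')$ extends to
an outcome.

(c)$\Rightarrow$(a). Fix $A$ and $hZh'$. Let $L_n(\sigma,\sigma')\subseteq Z$ be
the set of ($\Y$-)matching pairs in $O_n(h,\sigma)\times O_n(h',\sigma')$, and
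put
\[
\LL_n(\sigma)=\{L_n(\sigma,\sigma')\mid\sigma'\text{ is such that }
\ran L_n(\sigma,\sigma')=O_n(h',\sigma')\}.
\]
This set is non-empty by (c) and finite by local finiteness. Let $\BB_A$ consist
of all these bundles, for all $hZh'$, $\sigma$ and $n$. The link
$L_0(\sigma,\sigma')$ does not depend on the strategies, so $\LL_0(\sigma)$
witnesses item 2, in its $\Y$-form when we use $\Y$-matching.

For item 3, let $\alpha\in\PStr_A(\dom\LL_n(\sigma))$ and let $\tau$ be $\sigma$
overridden by $\alpha$. Only the choices at length $|h|+n$ change, so
$O_n(h,\tau)=O_n(h,\sigma)$. Consider $M=L_{n+1}(\tau,\sigma')\in\LL_{n+1}(\tau)$,
with $\ran M=O_{n+1}(h',\sigma')$. Deleting the last step from a pair in $M$
gives a pair in $L=L_n(\sigma,\sigma')$. Every history in $O_n(h',\sigma')$ has a
successor in $\ran M$, so $\ran L=O_n(h',\sigma')$ and $L\in\LL_n(\sigma)$. As
$\tau$ agrees with $\alpha$ on $\dom L$, the link $M$ is an $\alpha$-successor of
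$L$, witnessed by the restriction of $\sigma'$. Thus $\LL_{n+1}(\tau)$ is an
$\alpha$-successor of $\LL_n(\sigma)$.\qed
\end{proof}

\begin{theorem}\label{thm:pres}
Bisimilar histories are \ATLs-equivalent, and $\Y$-bisimilar histories are
\ATLsY-equivalent.
\end{theorem}

\begin{proof}
Let $Z$ be a ($\Y$-)bisimulation. We show by induction on history formulas that
all pairs $hZh'$ agree on them. Only the case $\co A\psi$ needs an argument. Let
$\phi_1,\dots,\phi_r$ be the maximal history subformulas of $\psi$. Suppose that
$\sigma$ witnesses $\co A\psi$ at $h$, and take $\sigma'$ from
Lemma~\ref{lem:transfer}(b). Each $\lambda'\in\out(h',\sigma')$ is matched by
some $\lambda\in\out(h,\sigma)$. By induction, each $\phi_j$ takes the same
values along $\lambda$ from position $|h|$ on as along $\lambda'$ from position
$|h'|$ on. In the $\Y$-case $|h|=|h'|$ and the values agree at all positions.
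These values determine the truth of $\psi$, so $(\lambda',|h'|)\models\psi$. The
converse follows by symmetry of $Z$.\qed
\end{proof}

\section{Bisimulation Games}\label{sec:games}

We now restate Definition~\ref{def:bisim} as a game of perfect information.

\begin{definition}[Bisimulation game]
The positions are the pairs $(h,h')$ of histories and the pairs $(A,\LL)$ of a
coalition in $\Coal$ and a bundle.
\begin{enumerate}
\item At $(h,h')$, \spoiler{} wins if $\pi(h)\ne\pi(h')$. Otherwise he may
exchange $h$ and $h'$, and he picks $A\in\Coal$. \duplic{} picks an $A$-initial
link $L$ for the resulting pair, and play moves to $(A,\{L\})$.
\item At $(A,\LL)$, \spoiler{} has two options. He may move to any pair that
belongs to a link of $\LL$. Or he may pick $\alpha\in\PStr_A(\dom\LL)$, after
which \duplic{} picks an $\alpha$-successor $\MM$ of $\LL$ and play moves to
$(A,\MM)$.
\end{enumerate}
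\duplic{} wins all infinite plays. In the \emph{$\Y$-game}, rule 1 is extended:
\spoiler{} also wins if $|h|\ne|h'|$, and once $L$ is picked he may instead move
to $(k_{\le j},k'_{\le j})$, for any $(k,k')\in L$ and $j\le|h|$.
\end{definition}

\begin{theorem}\label{thm:game}
\duplic{} wins the ($\Y$-)game from $(h,h')$ iff $h$ and $h'$ are
($\Y$-)bisimilar. Otherwise \spoiler{} can win within a bounded number of
rounds. In particular, both relations are in $\Pi^0_1$ on finite iCGS.
\end{theorem}

\begin{proof}
Given $Z$ and the $\BB_A$, items 2 and 3 of Definition~\ref{def:bisim} let
\duplic{} keep the play among the pairs in $Z$ and the positions $(A,\LL)$ with
$\LL\in\BB_A$. By item 1 she never loses. Conversely, let $Z$ be the set of pairs
from which she wins, and $\BB_A$ the set of bundles $\LL$ such that she wins from
$(A,\LL)$. Since \spoiler{} may exchange the two histories, $Z$ is symmetric.
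His first option in rule 2 shows that the links occurring in $\BB_A$ are subsets
of $Z$. Her winning replies give items 2 and 3, including the $\Y$-clause.

By local finiteness, every choice in the game is among finitely many options.
So if \spoiler{} has no bounded win from a position, then \duplic{} can always
reply so that this remains true, and she wins. On a finite iCGS the options are
computable, so it is decidable whether \spoiler{} wins within $n$ rounds.\qed
\end{proof}

\section{The Hennessy-Milner Property}\label{sec:HM}

We can now state the main result.

\begin{theorem}\label{thm:HM}
Let $h,h'$ be histories of a locally finite iCGS. For each of the objective,
subjective and common knowledge semantics, and each set $\Coal$ of coalitions:
\begin{enumerate}
\item $h$ and $h'$ are bisimilar iff they are \ATLs-equivalent, iff they are
\ATLsX-equivalent;
\item $h$ and $h'$ are $\Y$-bisimilar iff they are \ATLsY-equivalent, iff they
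are \ATLY-equivalent.
\end{enumerate}
\end{theorem}

Before the proof, we show that simpler notions do not work. We first recall
Definition~6 of \cite{BDMT20}, with the numbering of the arXiv version. A
relation $R$ between the histories of two iCGS is a \emph{memoryful simulation
for $A$} if there are maps $ST:\PStr_A(C)\to\PStr_A(C')$, one for each pair of
classes $C=C_A(h)$ and $C'=C_A(h')$, such that $hRh'$ implies:
\begin{itemize}
\item[(M1)] $\pi(h)=\pi(h')$;
\item[(M2)] for all $i\in A$ and $k'\sim_ih'$, there is $k\sim_ih$ with $kRk'$;
\item[(M3)] for all $k\in C_A(h)$ and $k'\in C_A(h')$ with $kRk'$, all
$\alpha\in\PStr_A(C_A(h))$ and all $l'\in\suc(k',ST(\alpha))$, there is
$l\in\suc(k,\alpha)$ with $lRl'$.
\end{itemize}
It is a \emph{memoryful bisimulation} if its converse is such a simulation too.
Theorem~1 of \cite{BDMT20} asserts that these relations preserve $A$-formulas,
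and Theorem~3 that they characterise equivalence for $A$-formulas under the
common knowledge semantics.

\begin{proposition}\label{prop:bdmt}
Let $A=Ag=\{1,2\}$. Under each of the three semantics:
\begin{enumerate}
\item some memoryful bisimulation for $A$ between finite iCGS relates two states
that disagree on an $A$-formula of \ATL;
\item some finite iCGS has two states that are \ATLsY-equivalent, even with all
coalitions allowed, and are related by no memoryful bisimulation for $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Take $\G_m$ and $\G'_m$ from Example~\ref{ex:main}. A history from the root is
determined by its length and its last state. Let $R$ relate two such histories
of the same length $n$ if either $n<m$ and the last states are equal, or $n\ge m$
and the last states agree on all bits except possibly $u$ and $z$. Then (M1)
holds, as $\at{win}$ does not depend on $u,z$. Below level $m$ the structures
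coincide, so for $n<m$ we get (M2), and also (M3) with $ST$ the identity.

Let $n\ge m$. The $\sim_i$-classes of histories are singletons unless $i=1$ and
$t=1$. In that case a class fixes $c_1$, one of $u,z$, and $g$ if it is defined,
and it contains all values of the remaining bits. This gives (M2). The sets
$C_A(h)$ are the $\sim_1$-classes. So for $n=m$ a partial strategy on $C_A(h)$ is
a single bit $g$, which $ST$ keeps, and for $n>m$ there is nothing to choose.
This gives (M3). The argument for $R^{-1}$ is the same. But $R$ relates the two
roots, which disagree on $\varphi$.

2. Take three unlabelled states $q_0,q_1,q_2$. In each of them agent $1$ chooses
between two sinks, exactly one of which is labelled $p$. All other choices are
trivial, and the only non-trivial indistinguishability is $q_1\sim_2q_2$. Let $Z$
relate the histories that start at some $q_j$ and differ at most in their first
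state. Given $hZh'$ and $\sigma$, let $\sigma'$ act on such histories as $\sigma$
does after their first state is replaced by that of $h$. The members of any start
set of $h'$ differ from $h'$ at most in the first state. Hence the same
replacement turns each outcome of $\sigma'$ from $h'$ into a $\Y$-matching outcome
of $\sigma$ from $h$. By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:pres},
$q_1$ and $q_0$ are equivalent.

If a memoryful bisimulation $R$ had $q_1Rq_0$, then (M2) for $R^{-1}$ would give
$q_2Rq_0$. Let $\alpha$ choose different sinks at $q_1$ and $q_2$. By (M3) and
(M1), the sink chosen by $ST(\alpha)$ at $q_0$ would carry both labels.\qed
\end{proof}

The step that fails in \cite[Lemma~1]{BDMT20} is the uniformity of the simulating
strategy: indistinguishable histories on one side may be matched with histories
from different common knowledge classes on the other. A related problem was
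found for memoryless strategies in \cite{BCDJK21}, where it is avoided by a
global injectivity condition.

Example~\ref{ex:main} also defeats every bounded look-ahead or look-back. For
$r\ge1$, the \emph{window} $W_r(h)$ consists of the histories of length at most
$|h|+r$ that have a prefix in $C_{Ag}(h_{\le\max(0,|h|-r)})$. We regard it as a
structure with labels, the relations $\sim_i$, and the transitions labelled by
joint actions. A \emph{local condition of radius $r$} is a property
$\Phi(W,h,W',h',R)$ of two pointed windows and a relation $R\subseteq W\times W'$
that
\begin{itemize}
\item is invariant under isomorphisms of either pointed window,
\item is preserved when $R$ is enlarged, and
\item holds when the pointed windows are equal and $R$ is the identity.
\end{itemize}
A \emph{$\Phi$-bisimulation} is a symmetric $Z$ such that, whenever $hZh'$,
$\Phi$ holds of $W_r(h),h,W_r(h'),h'$ and $Z\cap(W_r(h)\times W_r(h'))$. The usual
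back-and-forth clauses for time, knowledge and one-step abilities are of this
form. Clause (M3) is not monotone in $R$, so it had to be treated separately.

\begin{theorem}\label{thm:local}
For every local condition $\Phi$, some $\Phi$-bisimulation between finite
two-agent iCGS relates two states that disagree on an \ATL{} formula under all
three semantics.
\end{theorem}

\begin{proof}
Let $r$ be the radius and $m=2r+2$. Let $Z$ relate, in both directions, the
histories from the roots of $\G_m$ and $\G'_m$ that have equal length and whose
last states agree except possibly on $u,z$. For bits $a,b$, consider the maps
\[
(u,z)\mapsto(u\oplus a,\,z\oplus b)\qquad\text{and}\qquad
(u,z)\mapsto(z\oplus a,\,u\oplus b),
\]
which leave all other bits unchanged. The first is an isomorphism from the
histories of length less than $m$ from the root of $\G_m$ onto those of $\G'_m$.
The second is an isomorphism between the histories of length at least $2$. Both
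are subsets of $Z$. The lengths in a window differ by at most $2r$, so they are
all less than $m$ or all at least $2$. Given $hZh'$, take the appropriate map, or
its inverse, with $a,b$ chosen so that $h$ is sent to $h'$. It restricts to an
isomorphism of the two pointed windows that is contained in $Z$, so $\Phi$
holds. The roots are related by $Z$ and disagree on $\varphi$.\qed
\end{proof}

We turn to the main theorem.

\begin{proof}[of Theorem~\ref{thm:HM}]
By Theorem~\ref{thm:pres}, it suffices to show that \ATLsX-equivalence is a
bisimulation and that \ATLY-equivalence is a $\Y$-bisimulation. Let $Z$ be either
relation. It is symmetric and preserves labels, so we check
Lemma~\ref{lem:transfer}(c). Fix $hZh'$, $A$, $\sigma$ and $n$.

Let $Q$ be the finite set of all prefixes of the $n$-step extensions of members
of $I_A(h')$. For every history $k$ there is a formula $\chi_k$ of the logic at
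hand that is true at $k$ and false at each $k'\in Q$ with $(k,k')\notin Z$. It is
a conjunction of one separating formula for each such $k'$.

1. The \ATLsX{} formula
\[
\co A\bigvee_{k\in O_n(h,\sigma)}\ \bigwedge_{j=0}^{n}X^j\chi_{k_{\le|h|+j}}
\]
holds at $h$, with witness $\sigma$. So it holds at $h'$, with some witness
$\sigma'$. Each $k'\in O_n(h',\sigma')$ extends to an outcome, which satisfies the
disjunct of some $k$. All prefixes of $k'$ are in $Q$, so $k$ matches $k'$.

2. The formula $\co AX\Y^{l+1}\top$ holds exactly at the histories of length at
least $l$. Hence $|h|=|h'|$. Put $N=|h|+n$ and
\[
\theta=\neg\Y^{N+1}\top\ \wedge\bigvee_{k\in O_n(h,\sigma)}\
\bigwedge_{j=0}^{N}\Y^{N-j}\chi_{k_{\le j}} .
\]
The \ATLY{} formula $\co AF\theta$ holds at $h$, with witness $\sigma$, and so at
$h'$, with some witness $\sigma'$. Now $\theta$ can hold only at position $N$.
Thus for each $k'\in O_n(h',\sigma')$ there is $k\in O_n(h,\sigma)$ with
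$k'_{\le j}\models\chi_{k_{\le j}}$ for all $j\le N$, and this $k$ $\Y$-matches
$k'$.\qed
\end{proof}

\begin{remark}
Under the subjective and common knowledge semantics, the two halves of
Theorem~\ref{thm:HM} describe different relations, even on states. Take one agent
with one action, and states $r_0\sim_1r_1$ and $r'_0\sim_1r'_1$, with $p$ true
exactly at $r_1$ and $r'_1$. Let $r_0,r_1$ lead to two distinguishable sinks, and
$r'_0,r'_1$ to one common sink. Relate $r_j$ with $r'_j$, and any two histories of
positive length. This is a bisimulation by Lemma~\ref{lem:transfer}. Yet
$\co1X(\co1X\Y\Y p\vee\co1X\Y\Y\neg p)$ holds at $r_0$ and fails at $r'_0$.
\end{remark}

\section{Undecidability Results}\label{sec:undec}

In this section $\Coal=\{A\}$ for a non-empty coalition $A$. The
\emph{equivalence problem} asks whether two given states of a finite iCGS are
equivalent. We begin with the result.

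\begin{theorem}\label{thm:dec}
The equivalence problem has the following status. The lower bounds hold already
for $Ag=A$.
\begin{center}
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c}
\toprule
 & $|A|=1$, $obj$ & $|A|=1$, $subj$ or $ck$ & $|A|\ge2$, any semantics\\
\midrule
\ATL & decidable & decidable & $\Sigma^0_1$-hard and $\Pi^0_1$-hard\\
\ATLs & $\Pi^0_1$-complete & $\Pi^0_1$-complete & $\Pi^0_1$-complete\\
\ATLY, \ATLsY & $\Pi^0_1$-complete & decidable & $\Pi^0_1$-complete\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\begin{corollary}\label{cor:ATL}
For every $A$ and every semantics, \ATL{} distinguishes strictly fewer states of
finite iCGS than \ATLs. For $|A|\ge2$, \ATL-equivalence of finite iCGS is not
characterised by any safety game for \duplic{} that is finitely branching and
computable from the input.
\end{corollary}

\begin{proof}
In each column the first two problems differ. In a game as described, \duplic{}
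wins iff she can survive $n$ rounds for every $n$, by K\"onig's lemma. This is a
$\Pi^0_1$ condition, and no $\Sigma^0_1$-hard problem is in $\Pi^0_1$.\qed
\end{proof}

The lower bounds are obtained in three steps. We first encode a Turing machine in
a game for two cooperating players. We then show that comparing the sets of
traces that \emph{one} agent can enforce is undecidable, because the environment
of one structure can act as the second player. Finally we mask all states but the
initial ones, so that nested formulas reveal nothing beyond these sets of traces.

\paragraph{The referee.}
The first step is a variant of standard constructions \cite{PR79,DT11}. Let $T$ be
a deterministic Turing machine, started on a blank tape at cell $0$. We may assume
that it never moves left of cell $0$, and that if it halts it does so at cell $0$,
after which its configuration is repeated. Let $\gamma(i,n)\in\Gamma$ be the
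content of cell $i$ at time $n$, including the control state if the head is
there. Then $\gamma(i,n)$ is the blank $B$ for $i>n$ and for $i=-1$, and there is
a local rule $\delta$ with
\[
\gamma(i,n+1)=\delta\big(\gamma(i-1,n),\gamma(i,n),\gamma(i+1,n)\big)
\qquad(i\ge0).
\]
In each round $n=0,1,\dots$, each of two players privately receives a bit and then
gives an answer in $C=\Gamma\times\Gamma$. A player's strategy is thus a map
$\{0,1\}^+\to C$. Her \emph{index} is the first round in which she receives $1$,
or $\infty$. The \emph{intended} strategy $f$ answers
$(\gamma(i,n),\gamma(i+1,n))$ in round $n$ if the index is $i\le n$, and $(B,B)$
otherwise. An answer is \emph{halting} if its first component contains the halting
state. If $T$ halts, some $f(1^N)$ is halting. Otherwise no value of $f$ is.

Let one player have index $i$ and answers $(a_n,b_n)$, and the other index $i'$
and answers $(a'_n,b'_n)$. The referee rejects as soon as one of the following
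rules is violated, for either assignment of the two roles:
\begin{itemize}
\item[(R1)] if $i>n$ then $a_n=B$, and if $i\ge n$ then $b_n=B$;
\item[(R2)] if $i=0$ then $a_0=\gamma(0,0)$ and $a_{n+1}=\delta(B,a_n,b_n)$;
\item[(R3)] if $i'=i+1\le n+1$ then $b_{n+1}=a'_{n+1}=\delta(a_n,b_n,b'_n)$.
\end{itemize}
The referee is a finite automaton that reads the bits and answers round by round.
It needs to remember only the previous answers and whether each index has
occurred, is $0$, or immediately follows the other.

\begin{lemma}\label{lem:ref}
The pair $(f,f)$ is never rejected. If a pair $(f_1,f_2)$ is not rejected in the
first $N$ rounds on any inputs, then $f_1$ and $f_2$ agree with $f$ on all words
of length at most $N$.
\end{lemma}

\begin{proof}
The first claim follows from the properties of $\gamma$. For the second, we use
induction on the round. Round $0$ is fixed by (R1) and (R2). Consider a player of
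index $i$ in round $n+1$. If $i>n+1$, use (R1). Otherwise, $a_{n+1}$ is fixed by
(R2) if $i=0$, and by (R3), with the other player given index $i-1$, if $i\ge1$.
Likewise $b_{n+1}$ is fixed by (R1) if $i=n+1$, and by (R3), with the other player
given index $i+1$, if $i\le n$.\qed
\end{proof}

\paragraph{Trace equivalence.}
A \emph{rooted} iCGS is a finite iCGS $\K$ over $Ag=A$ with two \emph{roots}
$s,s'$. The roots have no incoming transitions, are alone in their
$\sim_i$-classes, and are labelled $\{\at{root}\}$; this atom holds nowhere else.
For a root $t$, let $\Tr(t,\sigma)$ be the set of traces of the outcomes of
$\sigma$ from $t$. We write $s\sqsubseteq s'$ if for every $\sigma$ there is
$\sigma'$ with $\Tr(s',\sigma')\subseteq\Tr(s,\sigma)$. This is the alternating
trace containment of \cite{AHKV98}, for uniform strategies. The roots are
\emph{trace equivalent} if $s\sqsubseteq s'$ and $s'\sqsubseteq s$.

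\begin{lemma}\label{lem:trace}
From $T$ one can compute a rooted iCGS with one agent whose roots are trace
equivalent iff $T$ does not halt.
\end{lemma}

\begin{proof}
Let $\Sigma=\{0,1\}\times C$ be the set of possible bit and answer pairs of the
second player. We use its letters as labels. Call a record of $N\ge1$ rounds
\emph{good} if the referee does not reject it and, in case the first player has
received $1^N$, her last answer is halting and her earlier answers are not. Let
$D$ be a deterministic finite automaton, with initial state $q_0$, that accepts
exactly the good records. The structure has a sink labelled $\at{end}$ and two
components, which the agent can tell apart.

In the first component the states are the triples $(q,o,w)$, where $q$ is a state
of $D$, $o$ is a bit and $w\in\Sigma\cup\{\emptyset\}$ is the label. The agent
observes only $o$, and her actions are the answers $c\in C$. Action $c$ leads to
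all $(q',o',w')$ such that $w'\in\Sigma$ and $D$ moves from $q$ to $q'$ on the
round $(o,c,w')$. If $q$ is not accepting, it also leads to $\at{end}$.

In the second component the states are the labels
$w\in\Sigma\cup\{\emptyset\}$, and they are observed. The actions are the bits.
Action $o$ leads to every $(o,c)$ with $c\in C$, and to $\at{end}$.

At $s$ the agent chooses between entering the first component, at the two states
$(q_0,o,\emptyset)$, and entering the second, at $\emptyset$. At $s'$ she can only
enter the second. So $s'\sqsubseteq s$, and for $s\sqsubseteq s'$ only the
strategies $\sigma$ that enter the first component matter. Such a strategy amounts
to a map $f_1:\{0,1\}^+\to C$. Let $E(f_1)$ be the set of words $w\in\Sigma^*$
that form a good record with \emph{every} input of length $|w|$ to the first
player, answered by $f_1$. Omitting the first two labels,
\[
\Tr(s,\sigma)=\Sigma^\omega\cup
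\{w\,\at{end}^\omega\mid w\in\Sigma^*\setminus E(f_1)\}.
\]
Hence $\Tr(s',\sigma')\subseteq\Tr(s,\sigma)$ iff no word of $E(f_1)$ can be
produced under $\sigma'$.

Suppose that no such $\sigma'$ exists. Then $E(f_1)$ is non-empty. By considering
the input $1^{|w|}$, all its words have the same length $N$, the least one for
which $f_1(1^N)$ is halting. Avoiding $E(f_1)$ in the second component is
therefore a finite game of perfect information, in which the agent picks bits and
the environment picks answers. The agent has no winning strategy, so the
environment has one, say $f_2$. Then $(f_1,f_2)$ is not rejected in the first $N$
rounds on any inputs. By Lemma~\ref{lem:ref}, $f(1^N)=f_1(1^N)$ is halting, so $T$
halts.

Conversely, suppose that $T$ halts. Take $f_1=f$ and the least $N$ with $f(1^N)$
halting. Against any $\sigma'$, answering by $f$ for $N$ rounds produces a word of
$E(f)$. So $s\not\sqsubseteq s'$.\qed
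\end{proof}

\paragraph{Masking.}
We call the case $|A|=1$, $x\ne obj$ \emph{exceptional}. A formula is \emph{flat}
if it has no nested coalition modalities.

\begin{lemma}\label{lem:mask}
From a rooted iCGS $\K$ and a semantics $x$ one can compute a finite iCGS
$\hat\K$ over the same agents, containing $s$ and $s'$, such that under $x$:
\begin{enumerate}
\item $s,s'$ are \ATLs-equivalent in $\hat\K$ iff they are trace equivalent in
$\K$.
\end{enumerate}
Outside the exceptional case, moreover:
\begin{enumerate}
\setcounter{enumi}{1}
\item the same holds for \ATLsY-equivalence;
\item $s,s'$ are \ATL-equivalent in $\hat\K$ iff they satisfy the same flat \ATL{}
formulas in $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set of non-root states of $\K$, and $\Lambda=\pi(S)$. The
\emph{sources} of $\hat\K$ will be the two roots and, in the exceptional case, a
twin of each root with a fresh label $\sharp$. Put $\Delta=\sharp\Lambda^\omega$
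in the exceptional case and $\Delta=\emptyset$ otherwise. A history is
\emph{inner} if it starts at a source and has positive length. We ensure two
properties.
\begin{itemize}
\item[(P1)] Let $t$ be a root. For each strategy of $\hat\K$, the set of traces of
its outcomes from $t$ includes some set $\Tr(t,\sigma)\cup\Delta$, with $\sigma$ a
strategy of $\K$. Each set of the latter form is obtained exactly by some strategy
of $\hat\K$.
\item[(P2)] Let $h,h'$ be inner, with $\pi(h)=\pi(h')$. For each $\sigma$ there is
$\sigma'$ such that every $\lambda'\in\out(h',\sigma')$ has, from position $|h'|$
on, the labels that some $\lambda\in\out(h,\sigma)$ has from position $|h|$ on.
Outside the exceptional case, if $h,h'$ have the same trace, then $\lambda$ can be
chosen with the same trace as $\lambda'$.
\end{itemize}

\emph{Case $x=obj$.} Replace each $q\in S$ by two copies $(q,0),(q,1)$, with the
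label and observations of $q$. So the added bit is hidden from all agents. Every
transition into $q$ now leads to both copies. At $(q,b)$, agent $1$ may attach to
her action a \emph{request} $(b',q')\in\{0,1\}\times S$. If $b'=b$, the successors
are the two copies of $q'$. Otherwise the request has no effect.

For (P1), a strategy of $\K$ can be played without requests and keeps its traces.
Conversely, given $\hat\sigma$ in $\hat\K$, define $\sigma$ in $\K$ by dropping
the requests. Agent $1$ recomputes her earlier requests from her view in order to
consult $\hat\sigma$. The requests do not depend on the hidden bits. So each
outcome of $\sigma$ lifts to an outcome of $\hat\sigma$ with the same trace, by
choosing every hidden bit so that the request made at that state, if any, fails.

For (P2), pick $h\vec a(q,b)\in\suc(h,\sigma)$; both values of $b$ occur. Let
$\sigma'$ prescribe at $h'$ a joint action $\vec a'$ in which agent $1$ requests
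$(b',q)$, where $b'$ is the hidden bit of $\last(h')$. This strategy may depend on
$h'$, which is the only member of its start set. The successors are $h'\vec
a'(q,0)$ and $h'\vec a'(q,1)$. Afterwards, each agent follows $\sigma$, with her
view of $h'\vec a'$ replaced by her view of $h\vec a$. Replacing $h'\vec a'$ by
$h\vec a$ turns each outcome of $\sigma'$ into an outcome of $\sigma$.

\emph{Case $x\ne obj$.} Add \emph{chaotic} states $(q,\ell)\in S\times\Lambda$.
Such a state has label $\ell$, and for every agent it has the observation and the
actions of $q$. Each joint action enabled there leads to all chaotic states.

If $|A|\ge2$, give agent $2$ a new action $\bot$ at the roots, which leads to all
chaotic states. A strategy that uses $\bot$ at $t$ has all traces in
$\at{root}\,\Lambda^\omega$, and any other strategy stays inside $\K$. This gives
(P1). In an inner history $h$, replace the first action of agent $2$ by $\bot$, and
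each non-root state by a chaotic state with the same component in $S$ and an
arbitrary label. The view of agent $1$ does not change, so the result is in
$I_A(h)$. Hence the set of traces of $\out(h,\sigma)$ is
$\at{root}\,\Lambda^\omega$, whatever $h$ and $\sigma$ are. This gives (P2).

If $|A|=1$, make each root indistinguishable from its twin, and let every action at
a twin lead to all chaotic states. Then (P1) holds with
$\Delta=\sharp\Lambda^\omega$. For (P2) we argue as before, but replace the first
state of $h$ by the twin in its class. This shows that all sequences in
$\Lambda^\omega$ occur from position $|h|$ on, whatever $\sigma$ is.

\emph{Proof of 1--3.} No trace in $\Delta$ starts with $\at{root}$. So by (P1), the
roots are trace equivalent in $\K$ iff they are so in $\hat\K$, where we use the
outcomes of semantics $x$. If they are \ATLs-equivalent in $\hat\K$, this holds by
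Theorem~\ref{thm:HM} and Lemma~\ref{lem:transfer}(b). Conversely, assume that it
holds. Relate the histories that start at a source and have the same last label.
This relation satisfies Lemma~\ref{lem:transfer}(b): for inner histories by (P2),
and for sources by trace equivalence, as a twin has the same outcomes as its root.
This proves 1. For 2, relate the histories from the roots that have the same trace,
and use the last sentence of (P2).

For 3, by (P1) the roots satisfy the same flat formulas in $\hat\K$ as in $\K$. By
(P2), Lemma~\ref{lem:transfer} and Theorem~\ref{thm:pres}, inner histories with the
same last label are always \ATLs-equivalent. Suppose that the roots agree on flat
\ATL{} formulas. We show by induction that they agree on all \ATL{} formulas. If
they agree on $\phi$, then on histories from the roots the truth of $\phi$ depends
only on the last label, so $\phi$ is equivalent there to a propositional formula.
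Hence a modality applied to such formulas is equivalent, at both roots, to one flat
formula.\qed
\end{proof}

\begin{remark}
Masking also shows that bundles cannot be replaced by single links. Let agent $1$
choose between two differently labelled sinks, reached after two steps. Let her
make the choice at the second step from $s$, and at the first step from $s'$. The
roots are trace equivalent, hence bisimilar in $\hat\K$. If \duplic{} must keep a
single link, she has to commit herself at the first step from $s'$. \spoiler{}
then selects the other sink, and some outcome on her side has the wrong label.
\end{remark}

\paragraph{The decidable cases.}
We use the following known fact. Given a finite iCGS, a set of states, one agent
and an LTL formula, it is decidable whether the agent has a strategy all of whose
objective outcomes from these states satisfy the formula. It is the one-player
case of the decidability of games with hierarchical observation and
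$\omega$-regular objectives \cite{KV01,BMM17}, and goes back to \cite{Reif84} for
reachability.

\begin{lemma}\label{lem:decidable}
Let $A=\{i\}$. Then \ATL-equivalence is decidable under each semantics, and
\ATLsY-equivalence is decidable in the exceptional case.
\end{lemma}

\begin{proof}
For \ATL, associate with $h$ the pair $(\last(h),B(h))$, where
$B(h)=\{\last(k)\mid k\sim_ih\}$. The pair of $h\vec aq$ is computable from the
pair of $h$, from $\vec a$ and from $q$. So the pairs form a finite iCGS, in which
we let $i$ observe the class of the first component. By induction, the truth of an
\ATL{} formula at $h$ depends only on the pair of $h$. Indeed, $\co i\psi$ holds at
$h$ iff $i$ can enforce $\psi$ in this iCGS from the pair of $h$, if $x=obj$, or
from all $(q,B(h))$ with $q\in B(h)$, otherwise. By the fact above, the three
modalities of \ATL{} act computably on sets of pairs. Closing the sets defined by
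atoms under these and the Boolean operations terminates and yields all definable
sets. Equivalence can be read off from them.

Now consider \ATLsY{} in the exceptional case, where $I_A(h)$ is the set of
histories with the same view as $h$. We identify a view $v$ with this set, and
write $v(h)$ for the view of $h$. Let $P(v)$ be the set of traces of members of
$v$. For an available action $a$, let $\nxt(v,a)$ be the set of views of the
one-step extensions of members of $v$ in which $i$ plays $a$. Let $\approx$ be the
largest symmetric relation on views such that $v\approx v'$ implies $P(v)=P(v')$
and
\begin{equation}\label{eq:views}
\forall a\ \exists a'\ \forall w'\in\nxt(v',a')\ \exists w\in\nxt(v,a):\
w\approx w'.
\end{equation}
We claim that states $s,s'$ are $\Y$-bisimilar iff $\pi(s)=\pi(s')$ and
$v(s)\approx v(s')$.

Let $Z$ be a $\Y$-bisimulation, and relate $v(h)$ with $v(h')$ whenever $hZh'$. By
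Lemma~\ref{lem:transfer}(c) with $n=0$ and symmetry, related views have the same
traces. Applying it with $n=1$ to a strategy that plays $a$ at $h$ gives
\eqref{eq:views} for this relation. So the relation is contained in $\approx$.

Conversely, put $hZh'$ if $|h|=|h'|$, $\pi(h)=\pi(h')$ and
$v(h_{\le j})\approx v(h'_{\le j})$ for all $j\le|h|$. Given $hZh'$ and $\sigma$, we
define $\sigma'$ by induction on the length, together with a map $g$ on the views
that it reaches from $v(h')$. Start with $g(v(h'))=v(h)$. If $g(v')=v$, apply
\eqref{eq:views} to $a=\sigma(v)$, set $\sigma'(v')=a'$, and send each $w'$ to a
corresponding $w$. This is well defined, since a view determines its predecessor.
Let $\lambda'\in\out(h',\sigma')$. For $n\ge|h'|$, let $K_n$ be the set of
histories in $g(v(\lambda'_{\le n}))$ with the same trace as $\lambda'_{\le n}$.
It is finite, and non-empty because $\approx$ preserves $P$. The predecessor of a
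member of $K_{n+1}$ is in $K_n$. K\"onig's lemma gives a path through the $K_n$,
which lies in $\out(h,\sigma)$ and $\Y$-matches $\lambda'$. By
Lemma~\ref{lem:transfer}, the claim follows.

It remains to decide $\approx$. For a view $v$ and a finite trace $\tau$, let
$J(v,\tau)$ be the set of last states of the members of $v$ with trace $\tau$. For
views of equal length, let $\mu(v,v')$ be the set of all pairs
$(J(v,\tau),J(v',\tau))$, with $\tau$ ranging over the label sequences of that
length. There are finitely many possible values of $\mu$. We have $P(v)=P(v')$ iff
no pair in $\mu(v,v')$ has exactly one empty component. Further, $\mu(v,v')$
determines the available actions and the possible next observations on both sides.
Given these, the next value of $\mu$ is obtained from the pairs in $\mu(v,v')$ by
taking successor sets and intersecting them with the two observations and with
each label in turn. So $\approx$ is given by a computable greatest fixpoint on the
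finite set of values of $\mu$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dec}]
By Theorem~\ref{thm:HM}, \ATLY{} and \ATLsY{} give the same problem. Membership in
$\Pi^0_1$ follows from Theorems~\ref{thm:game} and~\ref{thm:HM}, and the decidable
entries from Lemma~\ref{lem:decidable}. The $\Pi^0_1$-hardness in the last two rows
follows from Lemmas~\ref{lem:trace} and~\ref{lem:mask}, after adding agents with a
single action if $|A|\ge2$.

There remains \ATL{} with $|A|\ge2$. Let the root $s$ lead into a component in
which agents $1$ and $2$ play against the referee. A state consists of a state of
the referee and the two current bits, and each of the two agents observes her own
bit. These states are unlabelled. Play moves to a sink labelled $\at{err}$ when the
referee rejects or some answer is halting. By Lemma~\ref{lem:ref},
$s\models\co AG\neg\at{err}$ iff $T$ does not halt. Every trace from $s$ is either
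$\at{root}\,\emptyset^\omega$ or one of the words
$w_n=\at{root}\,\emptyset^n\at{err}^\omega$ with $n\ge1$. By giving a halting answer
at once, the coalition can enforce $w_1$.

First, let $s'$ have $w_1$ as its only trace. If $T$ does not halt, then
$\co AG\neg\at{err}$ separates the roots. If $T$ halts, every strategy from $s$ has
some $w_n$ among its traces. For propositional $\theta,\theta'$, each path formula
$\psi$ of the form $X\theta$, $\theta U\theta'$ or $\theta R\theta'$ has the same
value on all $w_n$. So $s\models\co A\psi$ iff $w_1$ satisfies $\psi$, iff
$s'\models\co A\psi$. By Lemma~\ref{lem:mask}(3), the roots are \ATL-equivalent in
$\hat\K$ iff $T$ halts.

Second, let agent $1$ choose at $s'$ between entering the same component and moving
to an unlabelled sink. If $T$ halts, then $\co AG\neg\at{err}$ separates the roots.
If not, they are trace equivalent, and so they satisfy the same flat formulas. By
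Lemma~\ref{lem:mask}(3), the roots are now \ATL-equivalent in $\hat\K$ iff $T$ does
not halt.\qed
\end{proof}

\section{Conclusions and Future Work}\label{sec:conc}

We have characterised logical equivalence under imperfect information and perfect
recall for \ATLs, and for \ATL{} and \ATLs{} with yesterday, under all three
semantics (Theorem~\ref{thm:HM}). The bisimulations proceed step by step and
correspond to two-player games of perfect information (Theorem~\ref{thm:game}).
They have to carry more than a pair of histories (Proposition~\ref{prop:bdmt} and
Theorem~\ref{thm:local}). For plain \ATL{} and coalitions of two or more agents no
effective game of this kind exists (Corollary~\ref{cor:ATL}), and
Theorem~\ref{thm:dec} identifies the decidable cases.

Two quantitative questions remain open. We have not determined the exact degree of
unsolvability of \ATL-equivalence for two or more agents, nor the exact complexity
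of the decidable cases. It would also be useful to find classes of multi-agent
structures on which the bundles can be represented by finitely many values, as the
views are in Lemma~\ref{lem:decidable}.

\begin{thebibliography}{17}

\bibitem{AHK02}
R.~Alur, T.~A. Henzinger, O.~Kupferman.
Alternating-time temporal logic.
\emph{J. ACM} 49(5):672--713, 2002.

\bibitem{AHKV98}
R.~Alur, T.~A. Henzinger, O.~Kupferman, M.~Y. Vardi.
Alternating refinement relations.
In \emph{CONCUR}, 1998.

\bibitem{BCDJK21}
F.~Belardinelli, R.~Condurache, C.~Dima, W.~Jamroga, M.~Knapik.
Bisimulations for verifying strategic abilities with an application to the
ThreeBallot voting protocol.
\emph{Inf. Comput.} 276, 2021. arXiv:2203.13692.

\bibitem{BDMT20}
F.~Belardinelli, C.~Dima, V.~Malvone, F.~Tiplea.
A Hennessy-Milner theorem for ATL with imperfect information.
In \emph{LICS}, 2020. arXiv:2006.15000.

\bibitem{BMM17}
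R.~Berthon, B.~Maubert, A.~Murano.
Decidability results for ATL$^*$ with imperfect information and perfect recall.
In \emph{AAMAS}, 2017. arXiv:1805.12582.

\bibitem{BK10}
D.~Berwanger, \L.~Kaiser.
Information tracking in games on graphs.
\emph{J. Log. Lang. Inf.} 19(4):395--412, 2010.

\bibitem{BJ14}
N.~Bulling, W.~Jamroga.
Comparing variants of strategic ability: how uncertainty and memory influence
general properties of games.
\emph{Auton. Agents Multi-Agent Syst.} 28:474--518, 2014.

\bibitem{DJ10}
M.~Dastani, W.~Jamroga.
Reasoning about strategies of multi-agent programs.
In \emph{AAMAS}, 2010.

\bibitem{DT11}
C.~Dima, F.~L. Tiplea.
Model-checking ATL under imperfect information and perfect recall semantics is
undecidable. arXiv:1102.4225, 2011.

\bibitem{Ete02}
K.~Etessami.
A hierarchy of polynomial-time computable simulations for automata.
In \emph{CONCUR}, 2002.

\bibitem{GD19}
P.~Gardy, Y.~Deng.
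Simulations for multi-agent systems with imperfect information.
In \emph{ICFEM}, 2019.

\bibitem{HM80}
M.~Hennessy, R.~Milner.
On observing nondeterminism and concurrency.
In \emph{ICALP}, 1980.

\bibitem{JH04}
W.~Jamroga, W.~van der Hoek.
Agents that know how to play.
\emph{Fundam. Inform.} 63(2--3):185--219, 2004.

\bibitem{KV01}
O.~Kupferman, M.~Y. Vardi.
Synthesizing distributed systems.
In \emph{LICS}, 2001.

\bibitem{Mel13}
M.~Melissen.
\emph{Game-Theory and Logic for Non-repudiation Protocols and Attack Analysis}.
PhD thesis, University of Luxembourg, 2013.

\bibitem{PR79}
G.~L. Peterson, J.~H. Reif.
Multiple-person alternation.
In \emph{FOCS}, 1979.

\bibitem{Reif84}
J.~H. Reif.
The complexity of two-player games of incomplete information.
\emph{J. Comput. Syst. Sci.} 29(2):274--301, 1984.

\end{thebibliography}

\end{document}
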